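\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Scaling and compressibility of turbulence in a free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the small-scale statistics of the flow in a flat, stress-free surface from the randomly stirred Navier-Stokes equation, using the renormalization group expansion in the forcing exponent $\varepsilon$. The second order structure function has the bulk exponent to all orders in $\varepsilon$. The surface is nevertheless further from Gaussian: at leading order the excess flatness of velocity increments is twice that of the bulk. The outer scale also enters with a new, smaller exponent. The compressibility of the surface gradients fed from the large scales tends at high Reynolds number to $(1+\sqrt{17})/12+O(\varepsilon)$. The leading value, 0.427, becomes 0.426 when the calculation is repeated with Kolmogorov's spectrum and time scales. Published simulations give 0.45 to 0.5, whereas a plane in isotropic turbulence has $1/6$.
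\end{abstract}
\maketitle

Particles floating on turbulent water follow a two-dimensional flow with sources and sinks. Goldburg, Cressman, V\"or\"os, Eckhardt, and Schumacher \cite{goldburg} studied this flow in a tank and in a simulation with a flat, stress-free boundary. They found nearly the same second order scaling as in the bulk, signs of stronger intermittency, and a compressibility of about 0.5. Later work supported this picture \cite{ES,cressman}, gave a compressibility of about 0.45 at $Re_\lambda\simeq145$ \cite{boffetta}, and resolved a Kolmogorov range in the surface \cite{li,qi}, although weaker intermittency has been reported for an open channel \cite{troiani}.

Theory has lagged behind. Eckhardt and Schumacher \cite{ES} treated the surface as a mirror plane and obtained its scaling by assuming Kolmogorov amplitudes for the modes underneath. The blocking theory of Hunt and Graham and its extensions \cite{hunt} describe the distortion of a prescribed turbulent field. The restricted Euler model \cite{qi2} offers a mechanism for intermittent gradients, but omits viscosity and the nonlocal pressure. We know of no derivation of the three observations from a stationary state of the nonlinear equations. Here we give one for the randomly stirred fluid \cite{FNS,AVP,AAKV}, using methods developed for critical phenomena at boundaries \cite{diehl}. The results are those of renormalized perturbation theory. They are controlled when the forcing exponent $\varepsilon$ is small, and their use for laboratory flows is an extrapolation, as it is in the bulk.

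Let ${\bf u}$ be the velocity at depth $z\ge0$ and ${\bf v}=(u_x,u_y)$ its value at $z=0$. We study the structure function
\begin{equation}
S_2(R)=\langle[({\bf v}({\bf x}+{\bf R})-{\bf v}({\bf x}))\cdot{\bf R}/R]^2\rangle ,
\end{equation}
the higher cumulants of the increments, and the compressibility
\begin{equation}
{\cal C}=\frac{\langle\theta^2\rangle}{\langle(\nabla{\bf v})^2\rangle}
=\frac{\langle\theta^2\rangle}{\langle\theta^2\rangle+\langle\omega^2\rangle}.
\label{C}
\end{equation}
Here $\theta=\nabla\cdot{\bf v}$ and $\omega=\partial_xv_y-\partial_yv_x$. Let $\pm s$ be the eigenvalues of the traceless surface strain, and let $D_t=\partial_t+{\bf v}\cdot\nabla$. Both $\det\nabla{\bf v}=(\theta^2+\omega^2)/4-s^2$ and $D_t\theta+\theta^2$ are total derivatives. In a stationary, horizontally homogeneous state, therefore,
\begin{equation}
\langle s^2\rangle=\tfrac14\langle\theta^2+\omega^2\rangle,\qquad
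\langle D_t\theta\rangle=-\langle\theta^2\rangle .
\label{ident}
\end{equation}
The first identity gives the second form of Eq.~(\ref{C}). In a plane through isotropic turbulence $\langle\omega^2\rangle=5\langle\theta^2\rangle$ and ${\cal C}=1/6$. Isotropy alone thus does not explain the measured value.

The fluid obeys
\begin{equation}
\partial_t{\bf u}+{\bf u}\cdot\nabla{\bf u}=-\nabla\Pi+\nu_0\nabla^2{\bf u}+{\bf f},
\quad\nabla\cdot{\bf u}=0,
\end{equation}
with $u_z=\partial_zu_x=\partial_zu_y=0$ at $z=0$. Write $\sigma={\rm diag}(1,1,-1)$ and ${\bf u}^\sigma({\bf x})=\sigma{\bf u}(\sigma{\bf x})$. The flow extends to all space with ${\bf u}^\sigma={\bf u}$. The force is ${\bf f}=(\tilde{\bf f}+\tilde{\bf f}^\sigma)/\sqrt2$, where $\tilde{\bf f}$ is Gaussian and white in time, with spectrum
\begin{equation}
D\,k^{1-2\varepsilon}h(kL)P_{ij},\qquad P_{ij}=\delta_{ij}-k_ik_j/k^2 .
\label{force}
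\end{equation}
The cutoff $h$ removes the smallest wavenumbers and equals 1 for $kL\ge1$. In other words, the sine and cosine modes allowed by the boundary are stirred independently, with the bulk intensity. Injection at large scales corresponds to $\varepsilon\to2$.

We use the following known results for the unbounded fluid driven by $\tilde{\bf f}$ \cite{AVP,AAKV}. Only the viscosity is renormalized. At wavenumber $\mu$ the running viscosity $\nu$ and the coupling $g=D\mu^{-2\varepsilon}/\nu^3$ satisfy
\begin{equation}
\frac{d\ln\nu}{d\ln\mu}=-\gamma(g),\qquad
\gamma=\frac{g}{20\pi^2}+O(g^2).
\label{bulk}
\end{equation}
For $\mu\to\infty$ one has $g\to0$ and $\nu\to\nu_0$. In the inertial range $g$ is at a fixed point $g_*=O(\varepsilon)$, where $\gamma=2\varepsilon/3$ exactly. The dissipation operator has the exact scaling dimension $\Delta_b=4-2\varepsilon$.

The diagrams of the half space can be reduced to those of the bulk. Each response or correlation line is the sum of a direct term and an image term,
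\begin{equation}
G({\bf x}-{\bf x}')+G({\bf x}-\sigma{\bf x}')\sigma .
\end{equation}
Each vertex integral over $z>0$ is half the integral over all space. Consider a connected diagram with $V$ vertices, $\ell$ loops, and $n$ external velocities in the surface. It has $V+n-1+\ell$ lines, each of two types. Reflecting a vertex is a change of integration variable that switches the type of the lines joining it to other points. Reflecting an external point switches its line and also leaves the value unchanged. Only the simultaneous reflection of all points switches nothing. The assignments of types thus fall into $2^\ell$ classes of $2^{V+n-1}$ equal terms.

One class contains the bulk diagram. In the others some loop has an odd number of image lines, and we call these diagrams twisted. Including the factor $2^{-V}$, the connected equal-time correlation functions in the surface and in a bulk plane are related by
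\begin{equation}
G_n^s=2^{n-1}\left(G_n^b+\hbox{twisted diagrams}\right).
\label{images}
\end{equation}

To find the scaling of $S_2$ we must know whether the twisted diagrams need new counterterms. At $\varepsilon=0$ the velocity ${\bf u}$ has dimension 1 and the response field ${\bf u}'$ has dimension 2. Since the nonlinearity is a divergence, each external response leg carries a factor of its own wavevector. After these factors are extracted, a one-particle irreducible bulk diagram with $N$ velocity legs and $N'$ response legs has degree of divergence $5-N-3N'$. Causality requires $N'\ge1$.

Around a twisted loop the vertical wavenumber returns with the opposite sign. The delta function that would conserve the total vertical wavenumber then fixes one loop variable instead. The degree is lowered to
\begin{equation}
4-N-3N' ,
\end{equation}
and the divergent part is a local term in the plane $z=0$. Only two cases remain. The first, $(N,N')=(0,1)$, is the mean Reynolds force. It is vertical and depends only on $z$, so it is absorbed in the pressure. The second, $(1,1)$, has a logarithmic part of the form
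\begin{equation}
\int_{z=0}d^2x\,dt\;c_{ijl}\,(\partial_iu'_j)\,u_l .
\end{equation}
Invariance under a half turn about the vertical requires an even number of horizontal indices, and hence an odd number of vertical ones. The integrand is then odd under reflection. It cancels in the sum over the types of the attached lines. The same counting applies to every subdiagram, so the bulk counterterm renormalizes the half space at every order.

The restriction of ${\bf u}$ to $z=0$ involves one more integral over vertical wavenumbers and could need a factor of its own. This is how surface exponents usually arise \cite{diehl}. By dimension and isotropy, the only possible counterterm is a multiple of ${\bf v}$. Now add a uniform horizontal stream ${\bf U}$. The boundary condition and the statistics of the white force are Galilean invariant, so $\langle{\bf v}\rangle={\bf U}$ without any loop correction. A counterterm would add a pole times ${\bf U}$, and must therefore vanish.

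It follows that $G_n^s$ at distinct points obeys the bulk renormalization group equation. For a configuration of size $R$ in the inertial range we put $\mu=1/R$ and obtain
\begin{equation}
G_n^{s,b}=(D/g_*)^{n/3}R^{n(2\varepsilon/3-1)}F_n^{s,b}(R/L).
\label{scaling}
\end{equation}
For $R\ll L$ the operator product expansion expresses the $L$ dependence of $S_2$ through means of Galilean invariant surface scalars. The only one of dimension 2 is $\theta$, whose mean is zero. Those of dimension 3 are odd under reflection and vanish. Hence
\begin{equation}
R\frac{dS_2}{dR}=A\,D^{2/3}R^{4\varepsilon/3-2}
\left[1+B\left(\frac RL\right)^{\Delta_s}+\dots\right],
\label{S2}
\end{equation}
with $\Delta_s=4+O(\varepsilon)$. The derivative removes a constant that depends on the smallest scales when $\varepsilon$ is small. The leading exponent is that of the bulk to all orders in $\varepsilon$, and it equals $2/3$ at $\varepsilon=2$. No conservation law of the surface flow was needed to obtain it.

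The departures from Gaussian statistics differ from those of the bulk. The leading term of $F_n$ is a sum of trees and is of order $g_*^{n-1}$. A tree cannot be twisted, and each renormalized loop costs another factor $g_*$. Equation (\ref{images}) therefore gives
\begin{equation}
F_n^s=2^{n-1}F_n^b+O(\varepsilon^n),\qquad F_n^b=O(\varepsilon^{n-1}).
\end{equation}
To apply this to increments without meeting coincident points, average each velocity over a smooth window that is even in $z$ and has a width proportional to $R$. In the half space the submerged half of the window is used, with unit total weight. Reflection of an external point is still a symmetry, so the counting is unchanged. Let $K_n$ be the $n$th cumulant of such an increment divided by the $n$th power of its standard deviation. Then $K_n^b=O(\varepsilon^{n/2-1})$ and
\begin{equation}
K_n^s=2^{n/2-1}K_n^b+O(\varepsilon^{n/2}),\qquad n\ge3.
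\label{cumul}
\end{equation}
Whatever the leading bulk coefficients are, the surface multiplies the skewness by $\sqrt2$ and the excess flatness by 2. The same mechanism halves the saddle point action of a growing interface at a reflecting wall \cite{KPZ}.

We turn to $\Delta_s$ and ${\cal C}$, which both follow from the renormalization of $\theta^2$ and $\omega^2$. At one loop we need the change of these variances when the linearized fluctuations evolve in a smooth, mirror symmetric background flow. The logarithmic part of the change is a Galilean invariant scalar of dimension 4 in the background. Apart from horizontal divergences, the possible terms are $\theta^2$, $s^2$, $\omega^2$, and $D_t\theta$. Terms containing ${\bf u}'$ have zero mean. Backgrounds with a uniform, time dependent gradient determine all four coefficients.

In such a background the fluctuation is $({\bf w}+{\bf w}^\sigma)/\sqrt2$, where ${\bf w}$ solves the linear problem in all space with force $\tilde{\bf f}$. The surface variances are thus twice those of ${\bf w}$. A rigid rotation turns wavevectors and polarizations without changing their lengths. It leaves an isotropic spectrum unchanged, so the coefficient of $\omega^2$ is zero. It remains to treat the pure strain ${\sf A}={\rm diag}(a_1,a_2,a_3)$, which we do in the manner of rapid distortion theory \cite{BP}.

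For later use we allow a damping rate $\nu k^\alpha$ and an unstrained spectrum $\frac12g\nu^2k^{-p}P_{ij}$. The coupling $g$ is dimensionless if
\begin{equation}
p=5-2\alpha .
\label{marg}
\end{equation}
The Navier-Stokes calculation, whose logarithms are evaluated at $\varepsilon=0$, has $\alpha=2$ and $p=1$.

The linearized equation is solved by ${\bf w}=P{\bf q}$, where
\begin{equation}
\dot k_j=-a_jk_j,\qquad \dot q_j=-(a_j+\nu k^\alpha)q_j+\zeta_j
\end{equation}
and the $\zeta_j$ are independent noises with $P\boldsymbol\zeta=\tilde{\bf f}$. Indeed, this evolution keeps a vector parallel to ${\bf k}$ parallel to ${\bf k}$, so the longitudinal part of ${\bf q}$ affects only the pressure. The components of ${\bf q}$ are uncorrelated. Their spectra $\frac12g\nu^2\phi_j$ obey, in units with $\nu=1$,
\begin{equation}
\phi_j=k^{-p}+\frac{({\cal L}-2a_j-\partial_t)\phi_j}{2k^\alpha},
\quad {\cal L}=\sum_ia_ik_i\frac{\partial}{\partial k_i}.
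\end{equation}
Put ${\bf n}={\bf k}/k$ and $m_l=\sum_in_i^2a_i^l$. Then ${\cal L}k=m_1k$ and ${\cal L}m_1=2(m_2-m_1^2)$. Two iterations give
\begin{align}
\phi_j^{(1)}&=-k^{-p-\alpha}\left(\tfrac p2m_1+a_j\right),\label{first}\\
\phi_j^{(2)}&=k^{-5}\big(bm_1^2-\tfrac p2m_2+e\,m_1a_j+a_j^2\nonumber\\
&\qquad\qquad+\tfrac p4\dot m_1+\tfrac12\dot a_j\big).
\end{align}
Here $\dot m_1=\sum_in_i^2\dot a_i$ and, by Eq.~(\ref{marg}),
\begin{align}
b&=p(p+\alpha+2)/4=p(p+9)/8,\nonumber\\
e&=p+\alpha/2=(3p+5)/4 .
\end{align}

The spectrum of a gradient component is proportional to $k^2\sum_j\lambda_j\phi_j$. With $\xi=n_z^2$, the weights for $(\partial_zw_z)^2$ and $(\partial_xw_y-\partial_yw_x)^2$ are
\begin{equation}
\lambda^\theta=\big(\xi^2n_x^2,\,\xi^2n_y^2,\,\xi(1-\xi)^2\big),\quad
\lambda^\omega=(n_y^2,n_x^2,0).
\end{equation}
After angular averaging the first order term is proportional to $\theta$ and has zero mean. Terms beyond second order converge at large $k$. The second order term adds $(g/4\pi^2)W$ per unit of $\ln k$ to the gradient variance of ${\bf w}$, where $W$ is the average over ${\bf n}$ of
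\begin{equation}
\Lambda_0\left(bm_1^2-\tfrac p2m_2+\tfrac p4\dot m_1\right)
+e\Lambda_1m_1+\Lambda_2+\tfrac12\dot\Lambda_1
\label{W}
\end{equation}
and $\Lambda_l=\sum_j\lambda_ja_j^l$.

Two strains are needed. The upwelling ${\bf a}=\theta(\frac12,\frac12,-1)$ has $m_1=\theta(1-3\xi)/2$ and $m_2=\theta^2(1+3\xi)/4$. The plane strain ${\bf a}=s(1,-1,0)$ has $m_2=s^2(1-\xi)$, and the azimuthal mean of $m_1^2$ is $s^2(1-\xi)^2/2$. Since $\xi^l$ averages to $1/(2l+1)$, one obtains Table~\ref{tab}.

\begin{table}[b]
\caption{Spherical averages, multiplied by 630, for an upwelling with $\theta=1$ and a plane strain with $s=1$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrrrrr}
&$\Lambda_0m_1$&$\Lambda_1$&$\Lambda_0m_1^2$&$\Lambda_0m_2$&$\Lambda_1m_1$&$\Lambda_2$\\
\hline
$\lambda^\theta$, upwelling&$-12$&$-30$&12&48&$-6$&57\\
$\lambda^\theta$, plane&0&0&16&48&8&36\\
$\lambda^\omega$, upwelling&84&210&60&168&42&105\\
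$\lambda^\omega$, plane&0&0&144&336&$-168$&420
\end{tabular}
\end{ruledtabular}
\end{table}

Substitution in Eq.~(\ref{W}) gives
\begin{align}
630W_\theta={}&\tfrac32(p^2-10p+33)\theta^2+(2p^2+46)s^2\nonumber\\
&-3(p+5)D_t\theta ,\\
630W_\omega={}&\tfrac{15}2(p^2+2p+21)\theta^2+21(p+5)D_t\theta\nonumber\\
&+(18p^2-132p+210)s^2 .
\label{Wom}
\end{align}
Let $X=(\langle\theta^2\rangle,\langle\omega^2\rangle)^T$. Averaging over the background with Eq.~(\ref{ident}), we find $630\langle(W_\theta,W_\omega)\rangle^T={\sf N}X$, where
\begin{equation}
{\sf N}=\begin{pmatrix}
2p^2-12p+76&\frac12(p^2+23)\\[2pt]
12p^2-39p+105&\frac12(9p^2-66p+105)
\end{pmatrix}.
\label{N}
\end{equation}

The calculation can be checked against the bulk. Write $a^2=\sum_ja_j^2$, so that $m_2$ and $m_1^2$ average to $a^2/3$ and $2a^2/15$. For the stress $\sum_ja_jw_j^2$ one has $\Lambda_0=-m_1$ and $\Lambda_1=a^2-2m_2+m_1^2$. At $p=1$, Eq.~(\ref{first}) gives $-ga^2/10\pi^2$ per unit of $\ln k$. This equals $-2\gamma a^2$, in agreement with Eq.~(\ref{bulk}). For $(\nabla{\bf w})^2$ the weights are $1-n_j^2$, and Eq.~(\ref{W}) gives
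\begin{equation}
W_b=(p^2-4p+15)\,a^2/30 .
\label{Wb}
\end{equation}
Summing Eq.~(\ref{Wom}) over the three choices of vertical axis gives the same result, as it must. In the bulk $\langle a^2\rangle=\langle(\nabla{\bf u})^2\rangle/2$, so at $p=1$ the mean square gradient grows with $\ln k$ at the rate $\gamma$. Its product with $\nu$ is then independent of scale, which is the conservation of the energy flux. This reproduces the exact dimension $\Delta_b$.

In the surface we include the image factor 2 and set $p=1$. The variances renormalized at wavenumber $\mu$ then obey
\begin{equation}
\frac{dX}{d\ln\mu}=\left[\gamma{\sf M}+O(g^2)\right]X,\quad
{\sf M}=\frac2{21}\begin{pmatrix}11&2\\13&4\end{pmatrix}.
\label{flow}
\end{equation}
The eigenvalues of ${\sf M}$ are $\kappa_\pm=(5\pm\sqrt{17})/7$, to be compared with 1 in the bulk. At $\mu=1/L$, $X$ is proportional to $L^{4\varepsilon/3-4}$. Between there and $\mu=1/R$ it grows by $(L/R)^{2\varepsilon\kappa_+/3}$. At lowest order it contributes $R^2\langle3\theta^2+\omega^2\rangle/8$ to $S_2$, and this combination does not vanish on the positive leading eigenvector. Comparison with Eq.~(\ref{S2}) yields
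\begin{equation}
\Delta_s=4-\frac{2(19+\sqrt{17})}{21}\,\varepsilon+O(\varepsilon^2).
\label{Delta}
\end{equation}
The coefficient is 2.20, so $\Delta_s<\Delta_b$. The influence of the outer scale decays more slowly in the surface than in the bulk.

For the compressibility we must distinguish two sources of gradients. The force (\ref{force}) excites the small scales directly, which has no counterpart in the experiments. To isolate what arrives from the large scales, add a horizontally isotropic random force at $kL\sim1$, of strength at most comparable to (\ref{force}). Let $\delta X$ be the resulting change of $X$, and evaluate Eq.~(\ref{C}) with $\delta X$. In the bulk this prescription selects exactly the dissipation of the added power.

The change $\delta X$ obeys Eq.~(\ref{flow}). At $\mu=1/L$ there are no large logarithms, and it is given to leading order by the linear theory. Its compressibility ${\cal C}_0\in[0,1]$ depends on the added force, and is $1/6$ for isotropic stirring. The fully resolved gradients correspond to $\mu\to\infty$. The variable $\tau=\ln[\nu(1/L)/\nu(\mu)]$ then runs from 0 to $\ln\rho$, where $\rho=\nu(1/L)/\nu_0$ grows in proportion to the Reynolds number. Equation (\ref{flow}) becomes
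\begin{equation}
\frac{d{\cal C}}{d\tau}=\frac2{21}\left(2+3{\cal C}-18{\cal C}^2\right)+O(g).
\label{riccati}
\end{equation}
The zeros of the quadratic are ${\cal C}_\pm=(1\pm\sqrt{17})/12$, and at leading order
\begin{equation}
\frac{{\cal C}-{\cal C}_+}{{\cal C}-{\cal C}_-}
=\frac{{\cal C}_0-{\cal C}_+}{{\cal C}_0-{\cal C}_-}\;\rho^{-2\sqrt{17}/7}.
\label{cross}
\end{equation}
The zero ${\cal C}_+$ is linearly stable and attracts all of $[0,1]$. Since $g\le g_*$, the remainder in Eq.~(\ref{riccati}) shifts the solution by $O(\varepsilon)$ uniformly in $\rho$. At high Reynolds number, for every ${\cal C}_0$,
\begin{equation}
{\cal C}\to\frac{1+\sqrt{17}}{12}+O(\varepsilon)=0.427+O(\varepsilon).
\label{main}
\end{equation}
The approach is fast. Starting from $1/6$, Eq.~(\ref{cross}) gives 0.40 at $\rho=10$.

One may worry that this number reflects the spectrum at $\varepsilon=0$, which is far from Kolmogorov's. The family (\ref{marg}) tests this. Its member $p=11/3$ has the energy spectrum $k^{-5/3}$ and the relaxation rate $k^{2/3}$. The off-diagonal entries of ${\sf N}$ are positive for all $p$. Its leading eigenvector is therefore $(1,r)$, with ${\cal C}=1/(1+r)$ and $r$ the positive zero of
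\begin{align}
Q(r)={}&(p^2+23)r^2+(47+42p-5p^2)r\nonumber\\
&-(24p^2-78p+210).
\end{align}
At $p=11/3$ this reduces to $82r^2+301r-555=0$, which gives ${\cal C}=0.426$. Moreover $Q(1)=-4(7p^2-30p+35)$ is always negative, while $Q(27/20)$ is concave in $p$ and positive at both $p=1$ and $p=11/3$. The one-loop compressibility thus satisfies
\begin{equation}
0.425<{\cal C}<0.5\qquad\hbox{for }1\le p\le11/3 .
\label{range}
\end{equation}
The ordering of the exponents also persists. Because $r>1$, the surface growth rate in units of $g/4\pi^2$ exceeds $2({\sf N}_{11}+{\sf N}_{12})/630$. This in turn exceeds the bulk rate from Eq.~(\ref{Wb}) by $(35+36p-11p^2)/1260$, which is positive on the whole interval.

Equations (\ref{main}) and (\ref{range}) contain no adjustable constant. They compare well with the measured $0.5\pm0.1$ \cite{goldburg} and the simulated 0.45 to 0.5 \cite{ES,boffetta}. Inviscid blocking \cite{hunt} leads to a similar number for a different reason. Its potential flow adds $\langle(\partial_xu_z)^2+(\partial_yu_z)^2\rangle$ to $\langle\theta^2\rangle$ and so gives $1/2$, but that field is neither stationary nor stress-free. The values near 0.02 found by Qi, Li, and Coletti \cite{qi}, which they suggest may reflect residual surfactant, are not described by the present theory.

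The amplitudes are less secure. The model is stirred at all scales right up to the boundary, and it gives larger fluctuations in the surface than in the bulk. The shear-driven simulation of Ref.~\cite{ES} has a surface dissipation of only 40\% of the bulk value. The factors in Eq.~(\ref{cumul}) also depend on the form of the stirring near the boundary. Finally, the first order expression (\ref{Delta}) changes sign at $\varepsilon\simeq1.8$. If higher orders preserve this, the correction in Eq.~(\ref{S2}) ceases to be small before $\varepsilon=2$, and the surface exponent may then depart from $2/3$. The present calculation does not decide this.

To summarize, the three properties observed in Ref.~\cite{goldburg} have quantitative counterparts in the $\varepsilon$ expansion of the Navier-Stokes equation. Mirror symmetry and horizontal Galilean invariance make the surface and bulk scaling exponents equal to all orders. The image flow multiplies the $n$th normalized cumulant by $2^{n/2-1}$ at leading order and lowers the exponent of the outer scale. The straining of small eddies by larger ones drives the compressibility from its isotropic value $1/6$ to $(1+\sqrt{17})/12$ at one loop. A free-slip simulation with the force (\ref{force}) could test these predictions at small $\varepsilon$ and follow them toward $\varepsilon=2$.

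\begin{thebibliography}{99}
\bibitem{goldburg} W. I. Goldburg, J. R. Cressman, Z. V\"or\"os, B. Eckhardt, and J. Schumacher, Phys. Rev. E {\bf 63}, 065303(R) (2001).
\bibitem{ES} B. Eckhardt and J. Schumacher, Phys. Rev. E {\bf 64}, 016314 (2001).
\bibitem{cressman} J. R. Cressman, J. Davoudi, W. I. Goldburg, and J. Schumacher, New J. Phys. {\bf 6}, 53 (2004).
\bibitem{boffetta} G. Boffetta, J. Davoudi, B. Eckhardt, and J. Schumacher, Phys. Rev. Lett. {\bf 93}, 134501 (2004).
\bibitem{li} Y. Li, Y. Wang, Y. Qi, and F. Coletti, J. Fluid Mech. {\bf 993}, R2 (2024).
\bibitem{qi} Y. Qi, Y. Li, and F. Coletti, arXiv:2412.04361.
\bibitem{troiani} G. Troiani {\it et al.}, arXiv:1611.05700.
\bibitem{hunt} J. C. R. Hunt and J. M. R. Graham, J. Fluid Mech. {\bf 84}, 209 (1978); M. A. C. Teixeira and S. E. Belcher, {\it ibid.} {\bf 422}, 167 (2000); J. Magnaudet, {\it ibid.} {\bf 484}, 167 (2003).
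\bibitem{qi2} Y. Qi {\it et al.}, arXiv:2412.03699.
\bibitem{FNS} D. Forster, D. R. Nelson, and M. J. Stephen, Phys. Rev. A {\bf 16}, 732 (1977); C. De Dominicis and P. C. Martin, {\it ibid.} {\bf 19}, 419 (1979).
\bibitem{AVP} L. Ts. Adzhemyan, A. N. Vasil'ev, and Yu. M. Pis'mak, Teor. Mat. Fiz. {\bf 57}, 268 (1983).
\bibitem{AAKV} L. Ts. Adzhemyan, N. V. Antonov, M. V. Kompaniets, and A. N. Vasil'ev, arXiv:nlin/0207007, Sec. III.
\bibitem{diehl} K. Symanzik, Nucl. Phys. B {\bf 190}, 1 (1981); H. W. Diehl, in {\it Phase Transitions and Critical Phenomena}, Vol. 10, edited by C. Domb and J. L. Lebowitz (Academic, London, 1986).
\bibitem{KPZ} N. R. Smith and B. Meerson, Phys. Rev. E {\bf 97}, 052110 (2018); A. Krajenbrink and P. Le Doussal, SciPost Phys. {\bf 5}, 032 (2018).
\bibitem{BP} G. K. Batchelor and I. Proudman, Q. J. Mech. Appl. Math. {\bf 7}, 83 (1954).
\end{thebibliography}
\end{document}
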